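# Phantom Matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lensing by galaxy clusters is a leading argument against Modified Newtonian Dynamics (MOND). However, MOND lensing depends on the unobserved arrangement of the baryons along the line of sight, which existing tests fix by a model. We prove upper limits that hold for every arrangement. In quasi-linear MOND, a lens of depth $L$ mimics, inside a circle of radius $R$, a dark mass of at most $\sqrt{a_0M_*RL/2G}$ plus explicit end corrections. The mass $M_*$ is read off the projected map of the baryons, and the coefficient is optimal. Similar limits hold in the Bekenstein–Milgrom theory. Conversely, with unlimited depth, quasi-linear MOND can approximate any lensing map while keeping the projected baryons fixed. We apply the limits to the Bullet Cluster and to Abell 1689.

**Key words:** Dark Matter; MOND; Gravitational Lensing; Galaxy Clusters; Bullet Cluster.

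## 1 Basic concepts

### 1.1 A MOND lens is not a thin lens

It is tempting to think that two clusters that look the same on the sky must bend light in the same way. In general relativity this is an excellent approximation, because weak fields add up linearly. In their review of the missing mass problem, Cacciatori, Gorini and Re [1] rank the Bullet Cluster as the strongest case for dark matter. They argue that in MOND [2] the apparent halo ought to follow the gas, contrary to observation.

MOND, however, is nonlinear. Mortlock and Turner [3] showed that the deflection by a rod pointing at the observer depends on its length. Milgrom noted that splitting a lens into $N$ distant aligned pieces multiplies the low-acceleration deflection by $\sqrt N$ (see [4]). Lenses with several centres, elongated lenses and filaments were later studied in [5, 6, 7].

The Bullet Cluster has been found to need extra mass even in MOND [8]. The most recent analyses [9, 10, 11] use lens models based on the James Webb Space Telescope, but each adopts particular three-dimensional profiles. The closest general limit that we know is the maximum halo acceleration of Brada and Milgrom [12], which makes no use of how few baryons there are.

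We therefore ask how much lensing MOND can produce when only the projected baryons are given. Section 2 proves upper limits, Section 3 shows what depth can actually achieve, and Section 4 turns to real clusters.

### 1.2 Phantom matter and lensing mass

We write points as $X=(x,z)$, with $x$ on the sky and $z$ along the line of sight. The baryonic density $\rho\ge0$ is bounded and has finite mass $M$. Its *map* is $\Sigma(x)=\int\rho\,dz$. The lens has *depth* $L$ if it fits between two planes $z=\text{const}$ a distance $L$ apart.

Both standard formulations of MOND involve two fields,
$$
\nabla\cdot D=4\pi G\rho,\qquad H=\eta(|D|/a_0)\,D ,
$$
where $a_0$ is Milgrom's acceleration and $1+\eta$ is the interpolating function.

- In the quasi-linear theory (QUMOND) [13], $D$ is the gradient of the Newtonian potential. The true potential obeys $\nabla^2\phi=\nabla\cdot(D+H)$.
- In the Bekenstein–Milgrom theory (AQUAL) [14], one imposes $\nabla\phi=D+H$ instead.

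In either case a Newtonian observer infers, besides the baryons, a *phantom density* $\rho_{ph}=\nabla\cdot H/4\pi G$.

We assume that $\eta$ is continuously differentiable and that, for some $\beta\ge0$,
$$
0\le\eta(u)\le\frac1{\sqrt u+\beta u},\qquad 0\le-\eta'(u)\le\frac1{2u^{3/2}},\qquad \lim_{u\to0}\sqrt u\,\eta(u)=1. \tag{1}
$$
The function $\eta=(e^{\sqrt u}-1)^{-1}$ of the radial acceleration relation [15] satisfies (1) with $\beta=1/2$, because $e^t-1\ge t+t^2/2$ and $2\sinh(t/2)\ge t$. So does the "simple" function $\eta=(\sqrt{u+u^2/4}+u/2)^{-1}$. These are the functions used in [9, 10, 11].

As in those works, light responds to $\phi$ as it does to the Newtonian potential in general relativity. An *aperture* is a bounded convex region $A$ of the sky, with area $|A|$, perimeter $P$ and outward normal $n$. Its lensing mass is
$$
M_{lens}=M_A+M_{ph},\qquad M_A=\int_A\Sigma\,d^2x,\qquad M_{ph}=\frac1{4\pi G}\int_{-\infty}^{\infty}dz\oint_{\partial A}H\cdot n\,dl. \tag{2}
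$$

## 2 The limits on the phantom mass

Gauss's theorem fixes the flux of $D$, but not that of $H$. The two are nevertheless related by an inequality. Write $v_+=\max(v,0)$, and consider a surface of area $S$ on which $\int(D\cdot n)_+\,dS\le4\pi Gm$. Then
$$
\frac1{4\pi G}\int H\cdot n\,dS\le\mathcal B(m,S):=\frac{\sqrt{m\,m_S}}{1+\beta\sqrt{m/m_S}},\qquad m_S=\frac{a_0S}{4\pi G}. \tag{3}
$$
Indeed, $H\cdot n\le0$ wherever $D\cdot n\le0$. Elsewhere, (1) and $|D|\ge D\cdot n$ give $H\cdot n\le a_0h(D\cdot n/a_0)$, with $h(u)=\sqrt u/(1+\beta\sqrt u)$. Since $h$ is increasing and concave, Jensen's inequality gives (3).

Two tasks remain. We must bound the outgoing flux of $D$ using the map alone. We must also deal with the fact that the surface in (2) has infinite area.

### 2.1 The quasi-linear theory

#### 2.1.1 A finite stretch of the line of sight

For each direction on the sky, take the narrowest strip parallel to it that contains $A$. Let $M_{str}$ be the projected baryonic mass in this strip, averaged over directions, and put
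$$
M_*=\tfrac12\,(M_A+M_{str}).
$$

**Result 1.** *In QUMOND, wherever the baryons lie in depth, any cylinder with base $A$ and length $\ell$ contains a phantom mass of at most $\mathcal B(M_*,\,P\ell+2|A|)$.*

To prove this, note that $(D\cdot n)_+$ is at most the sum of the same quantity over the mass elements. For an element $dm$, the integral of this quantity is $G\,dm$ times the solid angle of the rays from it that exit the cylinder. By convexity, each ray exits at most once.

If the element projects into $A$, this solid angle is at most $4\pi$. If it projects to a point $y$ outside, from which $A$ subtends the angle $\gamma(y)$, the rays lie in a wedge of solid angle $2\gamma(y)$. Hence
$$
\int(D\cdot n)_+\,dS\le4\pi G\int\omega\,\Sigma\,d^2y,\qquad \omega=\begin{cases}1&\text{in }A,\\ \gamma/2\pi&\text{outside }A.\end{cases} \tag{4}
$$
An outside point belongs to the strip for a fraction $\gamma/\pi$ of the directions. Therefore $\int\omega\Sigma\,d^2y=M_*$, and (3) completes the proof.

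A uniform external Newtonian field $g_e$ adds at most $g_eS/2$ to (4). It is thus included by adding $g_eS/8\pi G$ to $M_*$.

#### 2.1.2 The whole line of sight

**Result 2.** *In QUMOND, every isolated lens of depth $L$ satisfies, for every aperture and every $s>0$,*
$$
M_{ph}\le\mathcal B\big(M_*,\,P(L+2s)+2|A|\big)+\frac{|A|}{2\pi s}\sqrt{\frac{a_0M}{G}}. \tag{5}
$$

Consider a point $X$ at a height $t>0$ above the slab that contains the baryons. Put
$$
T=G\int\frac{\rho(Y)}{|X-Y|^3}\,d^3Y\le\frac{GM}{t^3}.
$$
All the baryons lie at least $t$ below $X$, so $|D|\ge D_z\ge tT$. If $\vartheta$ is the angle between $D$ and $X-Y$, then
$$
D\cdot\nabla|D|=|D|\,G\int\rho(Y)\,\frac{1-3\cos^2\vartheta}{|X-Y|^3}\,d^3Y\ge-2|D|\,T.
$$
Since $\nabla\cdot D=0$ at $X$, the second condition in (1) yields
$$
\nabla\cdot H=\frac{\eta'}{a_0}\,D\cdot\nabla|D|\le T\sqrt{\frac{a_0}{|D|}}\le\sqrt{\frac{a_0T}{t}}\le\frac{\sqrt{GMa_0}}{t^2}.
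$$
The same holds below the slab. Integrating over $A$ and over $t>s$ on both sides gives the last term of (5). Result 1, with $\ell=L+2s$, gives the first term.

For a circle of radius $R$, the choice $s=R^{3/4}L^{1/4}$ gives
$$
M_{ph}\le\sqrt{\frac{a_0M_*RL}{2G}}+O(L^{-1/4}),\qquad L\to\infty. \tag{6}
$$
We will see in Subsection 3.2 that this coefficient cannot be lowered.

Little is lost for a very compact lens either. A central point mass with $\eta=u^{-1/2}$ has $M_{ph}=\frac\pi2R\sqrt{a_0M/G}$. Formula (5), with $L=0$, $\beta=0$ and $s=R$, replaces $\pi/2\simeq1.57$ by $\sqrt{3/2}+1/2\simeq1.72$.

#### 2.1.3 Lenses without an edge

The slab can be traded for an average depth. Fix $1<p<2$, and let $d(y)$ be the largest distance from $y$ to a point of $A$. Define $Z_p=\langle|z|^p\rangle^{1/p}$ and $d_p=\langle d^p\rangle^{1/p}$, where averages are taken with the weight $\omega\rho/M_*$.

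**Result 3.** *In QUMOND, every isolated lens with finite $Z_p$ and $d_p$ satisfies*
$$
M_{ph}\le\sqrt{\frac{a_0M_*P}{4\pi G}\,K_p\,(Z_p+c_pd_p)},
$$
*where*
$$
K_p=\frac{2\pi(p-1)^{1/p-1}}{\sin(\pi/p)},\qquad c_p^{\,p}=\int_0^{\pi/2}\tan^p\psi\,\cos\psi\,d\psi .
$$

Apply the ray count of (4) to the infinite cylinder. It gives $\oint(D\cdot n)_+dl\le4\pi GM_*f(z)$, where $f$ is the probability density of the height at which rays exit.

A ray that starts at $(y,z')$ with elevation $\psi$ exits at the height $z'+t\tan\psi$, where $t\le d(y)$ is the horizontal distance travelled. The elevation has density $\frac12\cos\psi$, independently of the starting point and of the azimuth. Minkowski's inequality then gives
$$
Z:=\Big(\int|z|^pf\,dz\Big)^{1/p}\le Z_p+c_pd_p .
$$
Since $H\cdot n\le\sqrt{a_0(D\cdot n)_+}$, we have $M_{ph}\le\sqrt{a_0M_*P/4\pi G}\int\sqrt f\,dz$. Finally, as in Carlson's classical inequality, Cauchy–Schwarz gives
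$$
\Big(\int\sqrt f\,dz\Big)^2\le\Big(1+\frac{Z^p}{c^p}\Big)\int\frac{dz}{1+|z/c|^p}.
$$
For $c=(p-1)^{1/p}Z$ the right side equals $K_pZ$, which proves the result.

### 2.2 The Bekenstein–Milgrom theory

Here $D$ is not a sum over mass elements, so rays cannot be counted. We assume that $u+u\eta(u)$ is strictly increasing, so that $D$ is a monotone function of $\nabla\phi$. We take $\rho$ of compact support and consider a $C^1$ weak solution with the usual condition of isolation [14],
$$
\phi=\sqrt{GMa_0}\,\ln|X|+\text{const}+o(1).
$$

#### 2.2.1 The flux through a plane

One Newtonian fact survives exactly. If a half-space $\Omega$ has outward normal $n$ and contains the baryonic mass $M_\Omega$, then
$$
\int_{\partial\Omega}(D\cdot n)_+\,dS\le2\pi GM_\Omega . \tag{7}
$$
The case $M_\Omega=0$ amounts to Milgrom's observation [16] that $\nabla\phi$ points outward on convex surfaces enclosing the sources. For the general case we combine reflection with the standard truncation used in $L^1$ estimates for monotone equations.

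Let $\tilde\phi$, $\tilde D$, $\tilde\rho$ be the mirror image of the solution in $\partial\Omega$. Put $w=\tilde\phi-\phi$ and $V=\tilde D-D$. Monotonicity gives $V\cdot\nabla w\ge0$, and $w$ vanishes on the plane and at infinity. Hence $\chi=\min\{(w-\varepsilon)_+/\delta,\,1\}$, restricted to $\Omega$, is a test function of compact support. Testing the two field equations with it gives
$$
\frac1\delta\int_{\Omega\cap\{\varepsilon<w<\varepsilon+\delta\}}V\cdot\nabla w\,d^3X=4\pi G\int_\Omega(\rho-\tilde\rho)\chi\,d^3X\le4\pi GM_\Omega .
$$
By Fatou's lemma the inequality persists for $\varepsilon=0$.

On the plane, $\nabla w=-2(\partial_n\phi)\,n$ and $V=-2(D\cdot n)\,n$. Take a point of the plane where $D\cdot n>0$. Along the inward normal, the condition $0<w<\delta$ holds on an initial interval of length $(1+o(1))\,\delta/(2\partial_n\phi)$. On this interval the integrand tends to $4(D\cdot n)\,\partial_n\phi$. The normal line therefore contributes at least $2D\cdot n$ as $\delta\to0$. A second use of Fatou's lemma gives (7).

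#### 2.2.2 The whole line of sight

**Result 4.** *In AQUAL, set $m=M$ if the aperture contains the whole map. Alternatively, if the aperture is any convex polygon, set $m=\frac12\sum_jM_j$, where $M_j$ is the mass projected on the inner side of the line through the $j$-th edge. Let $b$ be the diameter of $A\cup\operatorname{supp}\Sigma$. Then every lens of depth $L$ satisfies, for $s\ge2b$,*
$$
M_{ph}\le\mathcal B\big(m,\,P(L+2s)\big)+\frac{Pb}{2\pi}\left(\frac{17}{s}\sqrt{\frac{a_0M}{G}}+\frac{64M}{s^2}\right). \tag{8}
$$

First, the outgoing flux of $D$ through the side of the cylinder is at most $4\pi Gm$. For a polygon, apply (7) to each face. In the other case, apply (7) to the empty half-spaces tangent to a finite cylinder enclosing the baryons. This gives $D\cdot n\ge0$ on its whole boundary, where the total flux is $4\pi GM$. In both cases (3) yields the first term of (8).

Next, let $X$ lie at height $t$ above the slab, within horizontal distance $b'$ of all the baryons. For a horizontal unit vector $e$, put $v=e-(b'/t)e_z$. The half-space $(Y-X)\cdot v<0$ contains no baryons, so (7) gives $D\cdot v\le0$ at $X$. Thus
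$$
|\nabla_\perp\phi|\le(b'/t)\,\partial_z\phi . \tag{9}
$$

Measure $z$ from the upper face of the slab. Take $x\in\partial A$, $t\ge2b$ and a horizontal displacement $|\xi|\le t/4$. By (9), $\phi$ does not decrease along the segment from $(x+\xi,3t/4)$ to $(x,t)$, nor along the one from $(x,2t)$ to $(x+\xi,9t/4)$. Therefore
$$
\int_t^{2t}\partial_z\phi(x,z)\,dz\le\int_{3t/4}^{9t/4}\partial_z\phi(x+\xi,z)\,dz .
$$
We now average over $\xi$. By (7), the mean of $D_z$ on each horizontal disc of radius $t/4$ is at most $32GM/t^2$. Since $\partial_z\phi\le D_z+\sqrt{a_0D_z}$, the left side is at most $48GM/t+6\sqrt{2GMa_0}$.

On $\partial A$ we have $|H\cdot n|\le|\nabla_\perp\phi|\le(b/z)\,\partial_z\phi$. Summing over $t=s,2s,4s,\dots$ gives
$$
\int_s^\infty|H\cdot n|\,dz\le b\left(\frac{64GM}{s^2}+\frac{12\sqrt2\,\sqrt{GMa_0}}{s}\right).
$$
Adding the lower end and using $12\sqrt2<17$ proves (8).

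In particular, (6) holds in AQUAL too, whenever the circle contains the whole map.

## 3 What depth can do

In this section we work in QUMOND, with a map that is bounded and of compact support. Lengths are measured in a fixed unit, and $x$ ranges over a fixed bounded region.

### 3.1 Long prisms

Our building block generalises the rod of [3]. It is a prism of length $\ell$ along $z$ and density $k\sigma(x)$, where $\sigma\ge0$ is bounded and of compact support. An infinite prism would have the field $kE$, with
$$
E(x)=2G\int\sigma(y)\,\frac{x-y}{|x-y|^2}\,d^2y .
$$
Let $t$ be the distance in $z$ from the nearer end. Integrating Newton's kernel along $z$ gives $|D|\le Ck$ everywhere. It also gives
$$
|D-kE|\le Ck/t\ \ \text{between the ends},\qquad |D_\perp|\le Ck\min(t^{-2},\,\ell t^{-3})\ \ \text{beyond them}.
$$
By the last condition in (1), as $k\to0$ and $\ell\to\infty$,
$$
\frac1{\ell\sqrt k}\int_{\text{between the ends}}H_\perp\,dz\longrightarrow\sqrt{a_0}\,\frac{E}{\sqrt{|E|}} \tag{10}
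$$
uniformly in $x$. An additional field of size $o(k)$ does not change this limit.

For the rest of the line of sight, suppose that the lens consists of several bodies with fields $D^{(j)}$. Then (1) gives
$$
|H_\perp|\le\sqrt{a_0|D_\perp|}\le\sum_j\sqrt{a_0|D^{(j)}_\perp|}. \tag{11}
$$
Beyond its ends, a prism contributes $O(\sqrt k\ln\ell)$ to the integral of this sum. A fixed body has $D_\perp=O(|z|^{-3})$. It contributes $O(1)$ in total, and $O(Z^{-1/2})$ from $|z|>Z$.

### 3.2 The limit is attained

**Result 5.** *Let $A$ be a circle of radius $R$, and let the map be circularly symmetric about its centre, with $M_A>0$. As $L\to\infty$, there are lenses of depth $L$ with this map and with*
$$
M_{ph}=(1+o(1))\sqrt{\frac{a_0M_ARL}{2G}} .
$$
*If the map lies inside $A$, this is asymptotically the largest phantom mass over all arrangements of depth $L$.*

Spread the baryons that project into $A$ uniformly over $|z|\le L/2$, so that $k=1/L$ and $\ell=L$. Leave the others in the layer $|z|\le1$.

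The field of this layer is $o(k)$ for $|z|>L^{2/3}$. By (11), the stretch $|z|\le L^{2/3}$ and the region beyond the ends contribute only $o(\sqrt L)$. On the circle, $E$ is radial, with modulus $2GM_A/R$. Inserting (10) in (2) gives the stated value. If the map lies inside $A$, then $M_*=M_A$ and this value matches (6).

### 3.3 Unlimited depth

Without a restriction on depth, the map of the baryons says nothing about the lensing map, not even about the position of its peaks.

**Result 6.** *Let $W$ be a closed disc of the sky. Suppose that $\Sigma$ has a positive lower bound on an open concentric annulus $U$ surrounding $W$. Let $\Sigma_0$ be any continuous function on $W$, of either sign, and let $\varepsilon>0$. Then there is a bounded density $\rho\ge0$ of compact support, with map exactly $\Sigma$, such that*
$$
\Big|M_{lens}-\int_A\Sigma_0\,d^2x\Big|<\varepsilon\qquad\text{for every aperture }A\subset W .
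$$

For $\zeta\in U$, take a small disc in $U$ centred at $\zeta$. If $\sigma$ is its indicator function, then on $W$ the field $E$ is a positive multiple of $(x-\zeta)/|x-\zeta|^2$. If $\sigma$ is instead the indicator of $U$ with that disc removed, $E$ changes sign, because a uniform annulus has no field in its hole. Hence $\nabla\cdot(E/\sqrt{|E|})$ is a multiple of $|x-\zeta|^{-3/2}$, and both signs are available with positive matter.

Choose finitely many such patterns $\sigma_j$, and numbers $\lambda_j>0$. Place the $j$-th prism in $j\ell^2\le z\le j\ell^2+\ell$, with $k_j=\lambda_j^2/\ell^2$. Its map is $\lambda_j^2\sigma_j/\ell$, so for large $\ell$ the remainder of $\Sigma$ is nonnegative. Spread this remainder uniformly over $|z|\le1$.

Between the ends of each prism, the other bodies produce a field $O(\ell^{-4})=o(k_j)$, so (10) applies. On a fixed interval $|z|\le Z$, the field tends to that of the layer carrying the whole map. By (11), everything else contributes $O(Z^{-1/2})+O(\ell^{-1}\ln\ell)$. Letting $\ell\to\infty$ and then $Z\to\infty$, we obtain, uniformly on $W$,
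$$
\int H_\perp\,dz\longrightarrow\alpha+\sqrt{a_0}\sum_j\lambda_j\frac{E_j}{\sqrt{|E_j|}} .
$$
Here $\alpha$ is the continuous field $\int H_\perp dz$ of the layer alone. The prisms thus add to the apparent surface density an arbitrary real combination of the functions $|x-\zeta|^{-3/2}$, with $\zeta\in U$.

These combinations are dense among the continuous functions on $W$. This is a form of the classical uniqueness property of Riesz potentials, and it has a short proof. Suppose that a signed measure $\tau$ on $W$ annihilates them all. Applying the Laplacian in $\zeta$ repeatedly gives
$$
\int|x-\zeta|^{-3/2-2i}\,d\tau(x)=0,\qquad i=0,1,2,\dots
$$
By Weierstrass's theorem in the variable $|x-\zeta|^{-2}$, the measure annihilates every continuous function of $|x-\zeta|$. In particular,
$$
\int e^{2x\cdot\zeta}e^{-|x|^2}\,d\tau(x)=0
$$
on $U$, and by analyticity for all $\zeta$. All moments of $e^{-|x|^2}\tau$ then vanish, so $\tau=0$. Density follows from the Hahn–Banach theorem.

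Finally, approximate $\alpha$ uniformly by a smooth field $\alpha_1$, and $\Sigma$ in $L^1(W)$ by a continuous function $\Sigma_1$. Choose the prisms so that their contribution approximates $\Sigma_0-\Sigma_1-\nabla\cdot\alpha_1/4\pi G$. The area and perimeter of an aperture are at most those of $W$, so all the errors in (2) are uniformly small. This proves the result.

The depths needed here may be physically absurd. The point is that no lensing argument against QUMOND can rest on the two sky maps alone.

## 4 Depth as a hypothesis on the missing mass

For a circle, (5) can be solved for the depth. Whenever
$$
Q=M_{lens}-M_A-\frac{R^2}{2s}\sqrt{\frac{a_0M}{G}}
$$
is positive, an isolated QUMOND lens must have
$$
L\ge\frac{G}{2a_0R}\left(\frac{Q}{\sqrt{M_*}}+\sqrt{\frac{Q^2}{M_*}+4\beta Q}\right)^2-2s-R. \tag{12}
$$
We use $\beta=1/2$ and $a_0/G=8.6\times10^8\,M_\odot\,\mathrm{kpc}^{-2}$. The following figures are rounded evaluations based on published central values, and are not confidence limits.

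### 4.1 The Bullet Cluster

Take $R=300$ kpc around the main brightest galaxy. Famaey [10] reads $M_{lens}\simeq3.5\times10^{14}M_\odot$ from the lens model of [17]. His baryonic model has $M_A\simeq4.6\times10^{13}M_\odot$ and $M\simeq4\times10^{14}M_\odot$. We retain only its projection on the sky.

The gas is a sum of Plummer components. A component of scale $a$, centred at a distance $q$ from the centre of the circle, contributes to $M_{str}$ the following fraction of its mass:
$$
\frac1\pi\int_0^\pi\frac{R+q\cos\theta}{\sqrt{(R+q\cos\theta)^2+a^2}}\,d\theta .
$$
The main component has mass $4.03\times10^{14}M_\odot$, $a=744$ kpc and $q=368$ kpc, giving a fraction $0.33$. The five minor components in Table 1 of [10], two of them negative, add about $-4\times10^{12}M_\odot$. We count the galaxies in full, which adds $1.6\times10^{13}M_\odot$. Hence $M_{str}\lesssim1.45\times10^{14}M_\odot$ and $M_*\lesssim9.6\times10^{13}M_\odot$.

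By Result 1, no stretch of the line of sight 4 Mpc long can hold more than about $1.9\times10^{14}M_\odot$ of phantom matter, against the $3.0\times10^{14}M_\odot$ required. For comparison, the maximum halo acceleration [12] is $0.65\,a_0$ for the function of [15]. It would allow $3.6\times10^{14}M_\odot$ and exclude nothing.

For the whole line of sight, $s=800$ kpc gives $Q\simeq2.71\times10^{14}M_\odot$, and (12) gives
$$
L\gtrsim6\ \mathrm{Mpc}.
$$
This figure is sensitive to the lens model. Lowering $M_{lens}$ by 10% reduces it to about 4.3 Mpc. The much smaller mass found in [18], about $1.6\times10^{14}M_\odot$ within 250 kpc, gives no useful limit.

### 4.2 Abell 1689

This cluster has an Einstein radius of $47''$, or $R=145$ kpc, for sources at redshift 2 [19]. The enclosed lensing mass is then $M_{lens}\simeq2.0\times10^{14}M_\odot$.

Its Sunyaev–Zel'dovich signal is $2.5\times10^{-10}$ sr within $3'$ [19]. At the measured temperature of 10.4 keV, this corresponds to about $7\times10^{13}M_\odot$ of gas projected within 555 kpc, whatever the depth.

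As an illustration, we *assume* that the projected baryonic mass within a radius $r$ obeys
$$
M(<r)\le2\times10^{11}M_\odot\,(r/\mathrm{kpc}),\qquad M\le4\times10^{14}M_\odot .
$$
At 555 kpc this exceeds the gas mass by about 60%. For a circle,
$$
M_{str}=\frac2\pi\int_0^{\pi/2}M(<R/\sin\theta)\,d\theta ,
$$
so that $M_A\le2.9\times10^{13}M_\odot$ and $M_*\le5.5\times10^{13}M_\odot$. With $s=450$ kpc, (12) gives $L\gtrsim8.5$ Mpc.

### 4.3 Strong and weak points

The limits require neither symmetry nor equilibrium. They cover every clumping of the baryons that is compatible with the map, and every interpolating function obeying (1).

On the other hand, the map is an input. Unseen baryons, such as the stellar remnants proposed in [11], would change it. Gas maps derived from X-rays alone themselves depend on an assumed depth.

The minimum depths also refer to isolated lenses confined to a slab. Results 1 and 3 allow extended outskirts, but the first covers only a finite stretch, and the second is not tight enough to constrain the Bullet Cluster.

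For AQUAL, Result 4 gives much more weight to the baryons outside the aperture, and it yields no useful minimum depth for these two clusters. We have proved Results 5 and 6 for QUMOND only.

## 5 Future perspectives

Formula (12) can be applied to any cluster with a lensing mass and a projected baryon map, without building a three-dimensional model. Combining Sunyaev–Zel'dovich maps with Einstein radii would give a minimum depth for each member of a large sample. These depths could then be compared with the sizes that clusters display on the sky.

Two mathematical questions remain open. One is the best weight for the baryons outside the aperture, which would close the gap between $M_A$ in Result 5 and $M_*$ in (6). The other is whether AQUAL admits a limit as local as Result 1.
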